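\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Db}{\mathrm{D^{b}_{coh}}}
\newcommand{\Dlb}{\mathrm{D^{lb,+}_{coh}}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of Grauert's theorem]{Grauert's direct image theorem via Taylor and Neumann series}
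\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in a few pages that proper holomorphic maps of arbitrary complex analytic spaces preserve coherence of cohomology. The higher direct images are computed by a \v Cech--Koszul complex. From Taylor expansions we build an endomorphism $T$ of this complex which acts as the identity on cohomology. A Neumann series shows that $1-T$ has coherent kernel and cokernel, and the theorem follows.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper contains a short proof of the following theorem of Grauert \cite{G60}. Let $f:X\to Y$ be a proper holomorphic map between complex analytic spaces, which may be singular and non-reduced.

\begin{thm}\label{thm:0}
If $\cF$ is a coherent $\cO_X$-module, then every $R^pf_*\cF$ is a coherent $\cO_Y$-module.
\end{thm}

Grauert's argument was simplified by Forster--Knorr \cite{FK71} and by Kiehl--Verdier \cite{KV71}; see \cite[Chapter 10]{GR84} and \cite{D73} for expositions. Further proofs are due to Houzel \cite{H73}, Levy \cite{L87} and Clausen--Scholze \cite{CS}. Shen--Yu \cite{SY25} gave a proof based on superconnections, elliptic theory and resolution of singularities. For compact manifolds, Antweiler--Block \cite{AB26} derive the theorem from a noncommutative version.

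\subsection{The case where $Y$ is a point}
Here Theorem \ref{thm:0} is the finiteness theorem of Cartan--Serre \cite{CS53}, whose proof can be arranged as follows. Shrinking a Stein cover of $X$ gives a map of \v Cech complexes which is nuclear and is a quasi-isomorphism. The open mapping theorem allows one to lift it, up to homotopy, to a nuclear endomorphism $T$ of a single \v Cech complex. Then $1-T$ is Fredholm in each degree and vanishes on cohomology. So the cohomology is finite dimensional.

\subsection{The case of a general base}
We run the same argument with sheaves on a polydisc in place of vector spaces. The obstacle is that the Taylor coefficients of a section of $\cF$ are not $\cO_Y$-linear functions of that section. We therefore resolve $\cF$, placed on the graph of $f$, by a Koszul complex on $X\times Y$. Its terms are pulled back from $X$, so the Taylor expansion takes place on $X$ alone, with $y\in Y$ as a parameter.

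\subsection{Relation with earlier work}
The ingredients have the following sources.\footnote{The accounts of \cite{FK71,KV71,H73,L87,S94} rest on recollection and secondary sources, not on a line by line comparison with the originals.}
\begin{enumerate}[\indent a)]
\item The use of a parametrised Koszul complex to prove Theorem \ref{thm:0} is due to Levy \cite{L87}.
\item Our coherence criterion, Theorem \ref{thm:crit}, is a variant of Houzel's theorem on chains of nuclear quasi-isomorphisms \cite{H73}; see also Schneiders \cite{S94}. We prove it from scratch. Lifting a nuclear map term by term, and splitting it into a finite rank part and a small part, are classical devices \cite{KV71,H73,Ga}.
\item Deducing finiteness from the cone of $1-T$, with $T$ of trace class, is an idea used by Clausen--Scholze \cite{CS}. A related criterion for complexes of Banach modules appears in \cite{AB26}.
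\item Hilbert spaces of holomorphic functions are used for the Cartan--Serre theorem in \cite[Chapter VI]{GR79}.
\end{enumerate}
Our contribution is to combine these ideas so that the theories around them can be dropped. An orthogonal projection makes the restriction maps nuclear \emph{as morphisms of sheaves} (Proposition \ref{prop:nuc}). A lift chosen once, over one polydisc, is then valid over all its open subsets. This removes the nuclear spaces, completed tensor products, subnuclear maps and transversality of \cite{KV71}. The endomorphism $T$ reduces the finiteness argument to one operator on one sheaf (Proposition \ref{prop:fred}). So we need no inductive construction of a finite free complex, and no perturbation theory for complexes of Fr\'echet spaces. Nor do we need the compatible free resolutions of \cite{FK71}, condensed mathematics, elliptic operators or desingularisation.

\subsection{Some remarks}\label{s:facts}
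Besides general sheaf theory and the open mapping theorem for Fr\'echet spaces, the proof of Theorem \ref{thm:0} uses three standard facts.
\begin{enumerate}[\indent (F1)]
\item The structure sheaf is coherent (Oka). Coherence is stable under kernels, cokernels, extensions and inverse images. For a closed embedding $i$, the functor $i_*$ is exact, and $\mathcal S$ is coherent if and only if $i_*\mathcal S$ is. See \cite{GR84}.
\item Cartan's Theorem B for polydiscs: a coherent sheaf on an open polydisc, and hence on a closed analytic subspace of one, has no cohomology in positive degrees. See \cite{GR79}.
\item The sections of a coherent sheaf over a second countable complex space carry a canonical Fr\'echet topology. For $\cO^k$ on an open subset of $\C^n$, it is that of locally uniform convergence. It is unchanged by direct image under a closed embedding. Restrictions, and maps induced by morphisms of coherent sheaves, are continuous. See \cite[Section V.6]{GR79}.
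\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{S:main} states the derived form of the theorem. Section \ref{S:nuc} proves the coherence criterion. Section \ref{S:kos} verifies its hypotheses, which completes the proof of Theorem \ref{thm:0}. Section \ref{S:der} deduces the derived form.

Polydiscs are open and bounded, and $\Delta^n(t)=\{z\in\C^n:\max_j|z_j|<t\}$. A null sequence is a sequence tending to $0$.

\section{Statement of the main result}\label{S:main}

We state the theorem in the generality of \cite[Theorem 1.1]{SY25} in Section \ref{s:state}, and simplify the base in Section \ref{s:red}.

\subsection{The theorem in derived categories}\label{s:state}
Complex spaces are Hausdorff, but need not be second countable or of finite dimension. Write $\mathrm D^+(X)$ for the derived category of $\cO_X$-complexes with cohomology bounded below, and $\Db(X)$ for its full subcategory of complexes with bounded coherent cohomology. An object of $\mathrm D^+(X)$ belongs to $\Dlb(X)$ if it restricts to an object of $\Db(U)$ on each relatively compact open set $U\subset X$.

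\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a proper holomorphic map.
\begin{enumerate}[\indent 1)]
\item $Rf_*$ sends $\Dlb(X)$ into $\Dlb(Y)$.
\item Suppose that all fibres of $f$ have dimension at most $n\in\N$, as is the case when $\dim X\le n$. If $\cF\in\Db(X)$ has cohomology in degrees $[c_0,c_1]$, then $Rf_*\cF$ has coherent cohomology, lying in degrees $[c_0,c_1+2n]$. In particular, $Rf_*$ sends $\Db(X)$ into $\Db(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
This is deduced from Theorem \ref{thm:0} in Section \ref{S:der}.
\end{proof}

\subsection{An immediate reduction}\label{s:red}
Theorem \ref{thm:0} is local on $Y$, so we may suppose that there is a closed embedding $i$ of $Y$ into an open subset of $\C^m$. The map $i\circ f$ is proper, and $R^p(i\circ f)_*\cF=i_*R^pf_*\cF$ because $i_*$ is exact. By (F1), it suffices to treat the case where $Y$ is an open neighbourhood of $0$ in $\C^m$, and to prove coherence near $0$.

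\section{Nuclear morphisms and coherence}\label{S:nuc}

This section gives a criterion for a complex of sheaves to have coherent cohomology. It is stated in Section \ref{s:crit} and proved in Sections \ref{s:fred}--\ref{s:pcrit}. We fix a polydisc $B\subset\C^m$ and put $\cO=\cO_B$. The letter $\Omega$ denotes a polydisc contained in $B$, with any centre, and possibly equal to $B$. These sets form a basis of the topology, so morphisms of sheaves may be defined on them.

\subsection{A coherence criterion}\label{s:crit}
A \emph{Fr\'echet module} is an $\cO$-module $\cM$ with a Fr\'echet topology on each $\cM(\Omega)$, such that the restrictions and the products $\cO(\Omega)\times\cM(\Omega)\to\cM(\Omega)$ are continuous. An $\cO$-linear morphism is called continuous if it is so over each $\Omega$.

The basic example is the sheaf $\cL$ of normally summable sequences. A section of $\cL$ over an open set $V$ is a sequence $a=(a_i)_{i\ge1}$ in $\cO(V)$ such that
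\begin{equation*}
\|a\|_K=\sum_i\sup_K|a_i|<\infty\qquad\text{for all compact }K\subset V.
\end{equation*}
These seminorms define the topology.

If $\cM$ is a Fr\'echet module, a null sequence $v=(v_i)$ in $\cM(B)$ defines a continuous morphism
\begin{equation*}
\beta_v:\cL\to\cM,\qquad \beta_v(a)=\sum_ia_iv_i .
\end{equation*}
Indeed, $(v_i)$ is bounded and the product is continuous. So for each continuous seminorm $\nu$ on $\cM(\Omega)$, there are $C>0$ and a compact $K\subset\Omega$ with $\nu(a_iv_i)\le C\sup_K|a_i|$ for all $a$ and $i$. For a continuous morphism $\psi:\cM\to\cM'$, we have
\begin{equation}\label{eq:nat}
\psi\beta_v=\beta_{\psi v}.
\end{equation}

\begin{defin}
A morphism $\cM'\to\cM$ of Fr\'echet modules is \emph{nuclear} if it equals $\beta_v\lambda$ for some continuous morphism $\lambda:\cM'\to\cL$ and some null sequence $v$ in $\cM(B)$.
\end{defin}

Nuclear morphisms are continuous, and remain nuclear when composed with continuous ones. A finite direct sum of nuclear morphisms is nuclear, as one sees by interleaving the sequences.

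\begin{thm}\label{thm:crit}
Let $(\cE_t,d)$, $1\le t\le2$, be complexes of Fr\'echet modules with continuous differentials, all zero outside the same finite range of degrees. Let $r:\cE_t\to\cE_s$, $s<t$, be a transitive system of morphisms of complexes. Suppose that, for all $s<t$,
\begin{enumerate}[\indent a)]
\item $r:\cE_t(\Omega)\to\cE_s(\Omega)$ is a quasi-isomorphism for every $\Omega$;
\item $r:\cE_t^p\to\cE_s^p$ is nuclear for every $p$.
\end{enumerate}
Then the cohomology sheaves $\cH^p\cE_2$ are coherent.
\end{thm}

\subsection{The kernel and cokernel of $1-T$}\label{s:fred}

\begin{prop}\label{prop:fred}
If $T$ is a nuclear endomorphism of a Fr\'echet module, then the sheaves $\ker(1-T)$ and $\coker(1-T)$ are coherent.
\end{prop}
\begin{proof}
Write $T=\beta_v\lambda$. The morphisms $\lambda$ and $\beta_v$ intertwine $1-\beta_v\lambda$ and $1-\lambda\beta_v$. They induce mutually inverse isomorphisms between the two kernels, and between the two cokernels. We may thus replace $T$ by the endomorphism $\lambda\beta_v=\beta_w$ of $\cL$, where $w=\lambda v$ is a null sequence in $\cL(B)$.

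Let $B'$ be a polydisc relatively compact in $B$. Choose $n$ such that $\|w_i\|_{\overline{B'}}\le1/2$ for $i>n$. Write $\cL=\cO^n\oplus\cL'$, where $\cL'$ consists of the sequences whose first $n$ terms vanish, and let $T_{jk}$, $1\le j,k\le2$, be the corresponding blocks of $T$. For $\Omega\subset B'$, $a\in\cL'(\Omega)$ and $K\subset\Omega$ compact,
\begin{equation*}
\|T_{22}a\|_K\le\sum_{i>n}\sup_K|a_i|\,\|w_i\|_K\le\tfrac12\|a\|_K .
\end{equation*}
So $1-T_{22}$ is an automorphism of $\cL'_{|B'}$, with inverse $\sum_{j\ge0}T_{22}^j$. Over $B'$, row and column operations now transform $1-T$ into $S\oplus(1-T_{22})$, where
\begin{equation*}
S=1-T_{11}-T_{12}(1-T_{22})^{-1}T_{21}:\cO_{B'}^n\to\cO_{B'}^n .
\end{equation*}
Hence the kernel and cokernel of $1-T$ are isomorphic over $B'$ to those of $S$, which are coherent by (F1).
\end{proof}

\subsection{Construction of $T$}\label{s:T}
We first recall that \emph{null sequences lift to null sequences} along a continuous linear surjection $\mu:E\to Z$ of Fr\'echet spaces. To see this, let $E=U_0\supset U_1\supset\cdots$ be a basis of neighbourhoods of $0$, and let $z_i\to0$ in $Z$. Let $n_i$ be the largest $n\le i$ with $z_i\in\mu(U_n)$, and lift $z_i$ to $U_{n_i}$. Since $\mu$ is open, $n_i\to\infty$.

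\begin{prop}\label{prop:T}
Under the hypotheses of Theorem \ref{thm:crit}, the complex $\cE_2$ has an endomorphism $T$ which is nuclear in each degree and induces the identity on every $\cH^p\cE_2$.
\end{prop}
\begin{proof}
We show by descending induction on $p$ that there are $t\in(1,2)$ and nuclear morphisms $g^q:\cE_t^q\to\cE_2^q$ and $h^q:\cE_t^q\to\cE_1^{q-1}$ such that, for all $q\ge p$,
\begin{equation}\label{eq:gh}
dg^q=g^{q+1}d,\qquad rg^q+dh^q=r-h^{q+1}d .
\end{equation}
For large $p$, take any $t$ and the zero morphisms.

Suppose that this is done for $q\ge p+1$. Choose $t'\in(t,2)$, and use b) to write $r:\cE_{t'}^p\to\cE_t^p$ as $\beta_v\lambda$. The closed subspace
\begin{equation*}
Z=\{(\xi,\eta)\in\cE_2^{p+1}(B)\times\cE_1^p(B):\ d\xi=0,\ d\eta=r\xi\}
\end{equation*}
is a Fr\'echet space, and the continuous map
\begin{equation*}
\mu:\cE_2^p(B)\times\cE_1^{p-1}(B)\to Z,\qquad \mu(u,w)=(du,\ ru+dw),
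\end{equation*}
is onto by a). Indeed, let $(\xi,\eta)\in Z$. As $r\xi$ is exact, $\xi=du'$ for some $u'$. Then $\eta-ru'$ is closed, so it equals $ru''+dw$ with $du''=0$. Thus $(\xi,\eta)=\mu(u'+u'',w)$.

Put
\begin{equation*}
(\xi_i,\eta_i)=(g^{p+1}dv_i,\ rv_i-h^{p+1}dv_i).
\end{equation*}
Applying \eqref{eq:gh} with $q=p+1$ to $dv_i$ gives $d\xi_i=0$ and $d\eta_i=r\xi_i$. So $(\xi_i,\eta_i)$ is a null sequence in $Z$. Lift it along $\mu$ to a null sequence $(u_i,w_i)$, and define on $\cE_{t'}^p$
\begin{equation*}
g^p=\beta_u\lambda,\qquad h^p=\beta_w\lambda .
\end{equation*}
By \eqref{eq:nat} and $\beta_v\lambda=r$,
\begin{equation*}
dg^p=\beta_\xi\lambda=g^{p+1}dr,\qquad rg^p+dh^p=\beta_\eta\lambda=(r-h^{p+1}d)r .
\end{equation*}
Replace $t$ by $t'$, and replace $g^q,h^q$ by $g^qr,h^qr$ for $q>p$. Since $r$ commutes with $d$, the equations \eqref{eq:gh} now hold for all $q\ge p$.

The complexes are bounded, so after finitely many steps \eqref{eq:gh} holds in all degrees. Let $T$ be the composite of $r:\cE_2\to\cE_t$ and $g:\cE_t\to\cE_2$. By \eqref{eq:gh}, $T$ is a morphism of complexes, and $r(1-T):\cE_2\to\cE_1$ is null-homotopic. By a), $r$ is bijective on cohomology sheaves. Hence $1-T$ induces zero on $\cH^p\cE_2$.
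\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}\label{s:pcrit}
Take $T$ as in Proposition \ref{prop:T}. Let $\mathcal N$, $\mathcal Q$ and $\mathcal C$ be the kernel, the cokernel and the mapping cone of $1-T$. By Proposition \ref{prop:fred}, $\mathcal N$ and $\mathcal Q$ are complexes of coherent sheaves. The cone contains $\mathcal N[1]$ as a subcomplex. The quotient is the cone of the inclusion $\operatorname{im}(1-T)\to\cE_2$, which is quasi-isomorphic to $\mathcal Q$. We get exact sequences
\begin{equation*}
\cH^{p-1}\mathcal Q\to\cH^{p+1}\mathcal N\to\cH^p\mathcal C\to\cH^p\mathcal Q\to\cH^{p+2}\mathcal N ,
\end{equation*}
so every $\cH^p\mathcal C$ is coherent. As $1-T$ vanishes on cohomology, the long exact sequence of the cone breaks into
\begin{equation*}
0\to\cH^p\cE_2\to\cH^p\mathcal C\to\cH^{p+1}\cE_2\to0 .
\end{equation*}
Thus $\cH^p\cE_2$ is coherent if $\cH^{p+1}\cE_2$ is. These sheaves vanish for large $p$, so all of them are coherent.\qed

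\section{Direct image and the Koszul complex}\label{S:kos}

We now apply Theorem \ref{thm:crit} to direct images. The complexes $\cE_t$ are constructed in Sections \ref{s:graph} and \ref{s:cech}. Nuclearity is checked in Section \ref{s:taylor}, and Section \ref{s:p0} concludes. As allowed by Section \ref{s:red}, $Y$ is an open neighbourhood of $0$ in $\C^m$, the map $f=(f_1,\dots,f_m):X\to Y$ is proper, and $\cF$ is coherent on $X$.

\subsection{A resolution of the graph}\label{s:graph}
Let $\pi:X\times\C^m\to X$ be the projection, and let $\gamma=(\mathrm{id},f):X\to X\times\C^m$ be the graph, a closed embedding. Put $\cG=\pi^*\cF$. Let $\cK$ be the Koszul complex of the functions $y_1-f_1,\dots,y_m-f_m$ acting on $\cG$. Thus $\cK^{-j}=\Lambda^j\C^m\otimes_\C\cG$, and the differential is contraction with $y-f$.

\begin{prop}\label{prop:kos}
The natural map $\cK^0=\cG\to\gamma_*\gamma^*\cG=\gamma_*\cF$ makes $\cK$ a resolution of $\gamma_*\cF$.
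\end{prop}
\begin{proof}
The automorphism $(x,y)\mapsto(x,y-f(x))$ of $X\times\C^m$ commutes with $\pi$. It reduces the assertion to the one for the functions $y_1,\dots,y_m$ and the embedding $x\mapsto(x,0)$. Where some $y_j$ is invertible, the Koszul complex is exact. At a point $(x,0)$, write $\cO_{X,x}$ as a quotient of a ring $R=\C\{z\}$ of convergent power series, and put $R_j=\C\{z,y_1,\dots,y_j\}$. Then $\cG_{(x,0)}=\cF_x\otimes_RR_m$. The exact sequences
\begin{equation*}
0\to R_j\xrightarrow{\ y_j\ }R_j\to R_{j-1}\to0
\end{equation*}
split over $R$, so they remain exact after tensoring with $\cF_x$. Hence $y_m,\dots,y_1$ is a regular sequence on $\cG_{(x,0)}$ with quotient $\cF_x$, and its Koszul complex resolves this quotient.
\end{proof}

\subsection{The \v Cech--Koszul complexes}\label{s:cech}
Since $f^{-1}(0)$ is compact, there are finitely many open sets $W_1,\dots,W_N\subset X$ and closed embeddings $\varphi_i:W_i\to\Delta^{n_i}(2)$, $n_i\ge1$, such that
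\begin{enumerate}[\indent a)]
\item each $\cF_{|W_i}$ is generated by finitely many sections over $W_i$;
\item the sets $W_i(1)$ cover $f^{-1}(0)$, where $W_i(t)=\varphi_i^{-1}(\Delta^{n_i}(t))$.
\end{enumerate}
The proper map $f$ is closed. So we can fix a polydisc $B\subset Y$ centred at $0$ with $f^{-1}(B)\subset\bigcup_iW_i(1)$. As before, $\Omega$ runs over the polydiscs in $B$.

For a nonempty set $I\subset\{1,\dots,N\}$ and $1\le t\le2$, put $W_I(t)=\bigcap_{i\in I}W_i(t)$ and $n_I=\sum_{i\in I}n_i$. As $X$ is Hausdorff, the diagonal $W_I(t)\to\prod_{i\in I}W_i(t)$ is a closed embedding. Therefore so is
\begin{equation*}
\varphi_I=(\varphi_i)_{i\in I}:W_I(t)\to\Delta^{n_I}(t).
\end{equation*}
Consequently (F2) applies to $W_I(t)\times\Omega$. It also applies to $W_I(t)\cap f^{-1}(\Omega)$, which $\gamma$ embeds as a closed subspace of $W_I(t)\times\Omega$.

For $V\subset B$ open, let $\cE_t(V)$ be the total complex of alternating \v Cech cochains of the family $(W_i(t)\times V)_i$ with values in $\cK$:
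\begin{equation}\label{eq:E}
\cE_t^p(V)=\bigoplus_{|I|-1-j=p}\Lambda^j\C^m\otimes_\C\cG(W_I(t)\times V).
\end{equation}
This defines complexes $\cE_t$ of $\cO_B$-modules in degrees $[-m,N-1]$, with restriction maps $r:\cE_t\to\cE_s$ for $s<t$. We give $\cE_t^p(\Omega)$ the topology of (F3), for which the differentials are continuous.

\begin{prop}\label{prop:qis}
There are $\cO(\Omega)$-linear isomorphisms
\begin{equation*}
H^p(\cE_t(\Omega))\simeq H^p(f^{-1}(\Omega),\cF),
\end{equation*}
compatible with shrinking $t$ and $\Omega$. In particular, $r:\cE_t(\Omega)\to\cE_s(\Omega)$ is a quasi-isomorphism, and $\cH^p\cE_t\simeq(R^pf_*\cF)_{|B}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:kos} and (F2), the complex $\cK(W_I(t)\times\Omega)$ is a resolution of $\cF(W_I(t)\cap f^{-1}(\Omega))$. So $\cE_t(\Omega)$ maps quasi-isomorphically to the alternating \v Cech complex of $\cF$ for the cover $(W_i(t)\cap f^{-1}(\Omega))_i$ of $f^{-1}(\Omega)$. This cover is acyclic by (F2), and Leray's theorem applies. All these maps are $\cO(\Omega)$-linear and commute with restrictions. Sheafifying gives the last assertion.
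\end{proof}

\subsection{Taylor expansion of the restriction maps}\label{s:taylor}

\begin{prop}\label{prop:nuc}
The $\cE^p_t$ are Fr\'echet modules, and $r:\cE_t^p\to\cE_s^p$ is nuclear for $1\le s<t\le2$.
\end{prop}
\begin{proof}
By \eqref{eq:E}, it suffices to fix $I$ and to treat the sheaves $\cM_t:V\mapsto\cG(W_I(t)\times V)$. Write $n=n_I$ and $\Delta(t)=\Delta^n(t)$. Choose generators $\zeta_1,\dots,\zeta_k$ of $\cF$ on $W_I(2)$. For every $t$, they give continuous maps
\begin{align*}
\kappa_0&:\cO(\Delta(t))^k\to\cF(W_I(t)), & \kappa_0(u)&=\textstyle\sum_l(\varphi_I^*u_l)\,\zeta_l,\\
\kappa&:\cO(\Delta(t)\times\Omega)^k\to\cM_t(\Omega), & \kappa(u)&=\textstyle\sum_l((\varphi_I\times\mathrm{id})^*u_l)\,\pi^*\zeta_l .
\end{align*}
The map $\kappa$ is $\cO(\Omega)$-linear. It is onto by (F2), hence open. So multiplication by $\cO(\Omega)$ is jointly continuous on $\cM_t(\Omega)$, and $\cM_t$ is a Fr\'echet module.

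\underline{Step 1: the coefficients.}
Fix $\sigma\in(s,t)$ and put $\theta=s/\sigma<1$. Let $\Gamma$ be the torus $|z_1|=\dots=|z_n|=\sigma$, with its invariant probability measure, and let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\C^k$. Let $H\subset L^2(\Gamma,\C^k)$ be the closed subspace with orthonormal basis
\begin{equation*}
e_{\alpha,l}=(z/\sigma)^\alpha\epsilon_l,\qquad \alpha\in\N^n,\quad 1\le l\le k .
\end{equation*}
By Taylor expansion and the Cauchy--Schwarz inequality, we have continuous inclusions $\cO(\Delta(t))^k\subset H\subset\cO(\Delta(s))^k$. So the kernel $H_0$ of $\kappa_0:H\to\cF(W_I(s))$ is closed. Let $P$ be the orthogonal projection of $H$ onto $H_0^\perp$. For $u\in\cO(\Delta(t)\times\Omega)^k$ and $y\in\Omega$, put
\begin{equation*}
\lambda_{\alpha,l}(u)(y)=\theta^{|\alpha|}\,\langle u(\cdot,y),Pe_{\alpha,l}\rangle_H ,
\end{equation*}
the scalar product being linear in the first variable. This is the integral over $\Gamma$ of $u(\cdot,y)$ against a fixed $L^2$ function, so it is holomorphic in $y$. For $K\subset\Omega$ compact,
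\begin{equation}\label{eq:est}
\sum_{\alpha,l}\sup_K|\lambda_{\alpha,l}(u)|\le k(1-\theta)^{-n}\sup_{\Gamma\times K}|u| .
\end{equation}
Suppose that $\kappa(u)=0$. Pulling back by $x\mapsto(x,y)$ gives $\kappa_0(u(\cdot,y))=0$. Thus $u(\cdot,y)\in H_0$ for every $y$, and all $\lambda_{\alpha,l}(u)$ vanish.

Enumerate the pairs $(\alpha,l)$. By \eqref{eq:est} and the openness of $\kappa$, the $\lambda_{\alpha,l}$ descend to a continuous $\cO(\Omega)$-linear map $\cM_t(\Omega)\to\cL(\Omega)$. Since $P$ does not depend on $\Omega$, these maps form a continuous morphism of sheaves $\lambda:\cM_t\to\cL$.

\underline{Step 2: the expansion.}
The functions $\theta^{-|\alpha|}e_{\alpha,l}=(z/s)^\alpha\epsilon_l$ tend to $0$ locally uniformly on $\Delta(s)\times B$ as $|\alpha|\to\infty$. So
\begin{equation*}
v_{\alpha,l}=\theta^{-|\alpha|}\kappa(e_{\alpha,l})
\end{equation*}
is a null sequence in $\cM_s(B)$. We claim that $r=\beta_v\lambda$, that is,
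\begin{equation*}
r\kappa(u)=\beta_v\lambda\kappa(u)\qquad\text{for all }u\in\cO(\Delta(t)\times\Omega)^k .
\end{equation*}
Both sides are continuous and $\cO(\Omega)$-linear in $u$, and polynomials in $(z,y)$ are dense in $\cO(\Delta(t)\times\Omega)$. We may therefore assume that $u$ does not depend on $y$. Then $u-Pu\in H_0$, so that $\kappa(u-Pu)=\pi^*\kappa_0(u-Pu)=0$ in $\cM_s(\Omega)$. Hence
\begin{equation*}
\beta_v\lambda\kappa(u)=\sum_{\alpha,l}\langle Pu,e_{\alpha,l}\rangle_H\,\kappa(e_{\alpha,l})=\kappa(Pu)=r\kappa(u).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:0}}\label{s:p0}
By Propositions \ref{prop:qis} and \ref{prop:nuc}, the complexes $\cE_t$ satisfy the hypotheses of Theorem \ref{thm:crit}. Hence $(R^pf_*\cF)_{|B}\simeq\cH^p\cE_2$ is coherent. By Section \ref{s:red}, this proves the theorem.\qed

\section{Proof of Theorem \ref{thm:main}}\label{S:der}

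It remains to bound the degrees, which is done in Section \ref{s:van}, and to pass from sheaves to complexes, which is done in Section \ref{s:end}. Both steps are standard. Here $f:X\to Y$ is again an arbitrary proper holomorphic map.

\subsection{A topological vanishing result}\label{s:van}
We use two facts about a sheaf $\mathcal A$ of abelian groups. For a proper map $f$ of locally compact Hausdorff spaces, the stalk $(R^pf_*\mathcal A)_y$ is $H^p(f^{-1}(y),\mathcal A_{|f^{-1}(y)})$ \cite[Proposition 2.6.7]{KS90}. On a manifold $M$, the group $H_c^p(M,\mathcal A)$ vanishes for $p>\dim_{\mathbf R}M$ \cite[Proposition 3.2.2]{KS90}.

\begin{prop}\label{prop:van}
If the fibres of $f$ have dimension at most $n$, then $R^pf_*\mathcal A=0$ for $p>2n$ and for every sheaf $\mathcal A$ of abelian groups on $X$.
\end{prop}
\begin{proof}
By the first fact, it suffices to show that $H^p(Z,\mathcal A)=0$ for $p>2n$, where $\mathcal A$ is any sheaf on a compact reduced complex space $Z$ of dimension at most $n$. The singular locus $Z'$ is a compact analytic subset of dimension at most $n-1$, empty if $n=0$. Consider the exact sequence
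\begin{equation*}
H^p_c(Z\setminus Z',\mathcal A)\to H^p(Z,\mathcal A)\to H^p(Z',\mathcal A_{|Z'}).
\end{equation*}
The left term vanishes by the second fact, and the right term by induction on $n$.
\end{proof}

\subsection{End of the proof}\label{s:end}
For $\cF$ as in 2), consider the spectral sequence of $\cO_Y$-modules
\begin{equation}\label{eq:ss}
E_2^{p,q}=R^pf_*(\cH^q\cF)\ \Longrightarrow\ R^{p+q}f_*\cF .
\end{equation}
The terms $E_2^{p,q}$ are coherent by Theorem \ref{thm:0}. By Proposition \ref{prop:van}, they vanish unless $0\le p\le2n$ and $c_0\le q\le c_1$. So each $R^jf_*\cF$ has a finite filtration with coherent quotients, and it vanishes for $j\notin[c_0,c_1+2n]$. This proves 2).

For 1), let $\cF\in\Dlb(X)$, so that $Rf_*\cF\in\mathrm D^+(Y)$. If $V\subset Y$ is open and relatively compact, then $U=f^{-1}(V)$ is relatively compact in $X$. Hence $\dim U<\infty$ and $\cF_{|U}\in\Db(U)$. Applying 2) to the proper map $U\to V$ gives $(Rf_*\cF)_{|V}\in\Db(V)$.\qed

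\begin{re}
For $\dim X<\infty$, the constant $c(f)$ of \cite[Theorem 1.1]{SY25} can thus be taken to be $2\dim X$. As in \cite[Section 4.4]{SY25}, it improves to $\dim X$ if one uses in \eqref{eq:ss} the theorem of Andreotti--Grauert \cite{AG62} that coherent cohomology vanishes above the complex dimension.
\end{re}

\end{document}
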